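# Threshold corrections to top-quark pair production in the SMEFT at NNLO and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all terms of the NNLO QCD cross section for $t\bar t$ production that are singular at the production threshold, in the presence of the SMEFT chromomagnetic dipole operator. Both the linear and the quadratic SMEFT contributions are covered. To this end we calculate, in closed form, the one-loop threshold amplitudes with a dipole insertion in all four S-wave channels. The NNLO results contain Coulomb terms, a logarithm from the dipole correction to the $t\bar t$ potential, and an interference with the loop-induced amplitude that evades the Landau–Yang theorem. We also obtain the inputs for NNLL soft and Coulomb resummation, and the leading differences between the SM and SMEFT $K$-factors at N³LO.

## 1. Introduction

Top-quark pairs are produced abundantly at the LHC, and their rate is a sensitive probe of the chromomagnetic dipole operator of the Standard Model Effective Field Theory (SMEFT) [1]. The NLO QCD corrections for this operator are known numerically [2,3]. Kidonakis and Tonero added second-order soft-gluon corrections to reach approximate NNLO (aNNLO) [4]. They found $K$-factors for the total cross section within 1% of those of the Standard Model (SM). Kidonakis and Şimşek extended this work to double-differential distributions and four-quark operators [5]. To our knowledge, aNNLO is the highest accuracy available.

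Soft gluons are only one source of enhancement at threshold. The other is the exchange of potential gluons between the slow top quarks. In the SM, the complete set of singular NNLO terms was derived by Beneke, Czakon, Falgari, Mitov and Schwinn [6], using the factorization of Ref. [7]. Piclum and Schwinn studied the next order [8].

Here we derive the complete set for the dipole operator. We use the framework of Refs. [6,7] and calculate the two ingredients that it lacks: the one-loop hard amplitudes for each spin and color state, and the dipole term in the potential. The main results are Eqs. (14)–(17) and (21)–(24).

## 2. SMEFT contributions to $t\bar t$ production

We take the operator of Ref. [4],
$$
\frac{c_{tG}}{\Lambda^2}\,g_S\,\bar q_{3L}\sigma^{\mu\nu}T^At_R\,\tilde\varphi\,G^A_{\mu\nu}+{\rm h.c.},
\qquad 
\kappa\equiv\frac{2\sqrt2\,m\,v_h\,c_{tG}}{\Lambda^2}, \tag{1}
$$
with $c_{tG}$ real. Here $m$ is the top-quark pole mass and $v_h=246$ GeV. As in Ref. [4], amplitudes contain at most one insertion, and the quadratic term is the square of the single-insertion amplitude. The couplings $c_{tG}$ and $\alpha_s$ are in the $\overline{\rm MS}$ scheme with $n_l$ light flavors. We write $\hat\alpha=\alpha_s/4\pi$ and $\beta=\sqrt{1-4m^2/s}$.

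In Sections 2 and 3 we set $m=1$ and $a=\kappa/2$. With $\Pi=i\partial+g_SA$, the top-quark Lagrangian is
$$
\bar\psi(\mathcal D_0+aS)\psi,\qquad \mathcal D_0=\not\!\Pi-1,\qquad S=\not\!\Pi^{\,2}-\Pi^2 . \tag{2}
$$
For a gluon with incoming momentum $k$ and polarization $e$, $S$ gives the vertex $\not\!k\not\!e$.

At threshold both top quarks have momentum $p$. The incoming momenta are $k_1=p-r$ and $k_2=p+r$, with $p^2=1$, $r^2=-1$ and $p\cdot r=0$. The gluon polarizations $e_i$ are orthogonal to $p$ and $r$. We write $P=\not\!p$, $R=\not\!r$ and $E_i=\not\!e_i$. The top spinors obey $\bar uP=\bar u$, $Pv=-v$ and $\bar uv=0$.

Bose symmetry leaves two gluon configurations.

* For $e_1\perp e_2$ the pair is in a ${}^1S_0$ state with color $\{T_1,T_2\}$. This gives the singlet and octet channels $X=1,8$. We define $[\Gamma]=\bar u\Gamma v/\bar uE_1RE_2v$, so $[RE_1E_2]=[PRE_1E_2]=-1$.
* For $e_1=e_2=e$ the pair is in a ${}^3S_1$ state with color $[T_1,T_2]$. We call this channel $X=A$. We define $[\Gamma]=\bar u\Gamma v/\bar uRv$, so $[R]=[PR]=1$.

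Quark annihilation gives a ${}^3S_1$ octet, $X=q$.

To first order in the gluon fields, the solutions of the Dirac equation are
$$
\bar\psi_1=\tfrac12\bar uE_1\{1+(1+2a)R\},\qquad \psi_2=\tfrac12\{1+(1+2a)R\}E_2v . \tag{3}
$$
Top exchange therefore gives $(1+4a)/2$ in both configurations. For $e_1=e_2$ the Yang–Mills equation also generates the $s$-channel field $-\frac12r^\mu[T_1,T_2]$, which gives $-(1+2a)/2$. Multiplying the gluon amplitudes by 2, and normalizing $M_q$ to the SM, we have
$$
M_{1,8}=1+2\kappa,\qquad M_A=\kappa,\qquad M_q=1+\kappa . \tag{4}
$$
The color sums in the channels $1,8,A$ are in the ratio $2:5:9$. The Born cross sections are thus
$$
\sigma_{q\bar q}=\frac{\pi\alpha_s^2\beta}{9m^2}(1+\kappa)^2,\qquad
\sigma_{gg}=\frac{\pi\alpha_s^2\beta}{192m^2}\left\{7(1+2\kappa)^2+9\kappa^2\right\}. \tag{5}
$$
They agree with the threshold limit of the Born expressions in Ref. [4]. Channel $A$ is absent at tree level in the SM, but it opens at one loop [9]. It therefore enters the linear SMEFT term at NLO.

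## 3. One-loop corrections for $t\bar t$ production

The hard amplitudes are the amplitudes at $\beta=0$ in $d=4-2\epsilon$ dimensions [10]. We use the background-field Feynman gauge, which gives the usual S-matrix [11].

### 3.1 Reduction of the dipole vertices

Let $G=\mathcal D_0^{-1}$ and $\mathbb D_{\mu\nu}$ be the quark and gluon propagators in the background, and let $W_{\mu\nu}$ be the loop integral of $G\,\mathbb D_{\mu\nu}$. A background gluon gives the factor $-\not\!e$ on the quark line. On the gluon line it gives $-\{(\ell+\ell')\cdot e\,g+2k\wedge e\}_{\mu\nu}$, where $\ell,\ell'$ are the adjacent momenta and $(k\wedge e)_{\mu\nu}=k_\mu e_\nu-e_\mu k_\nu$.

The loop changes the Dirac operator by $-\hat\alpha\Sigma$. We define
$$
\Sigma_0=\gamma^\mu W_{\mu\nu}\gamma^\nu,\qquad
\Sigma_\Pi=\Pi^\mu W_{\mu\nu}\gamma^\nu+\gamma^\mu W_{\mu\nu}\Pi^\nu,\qquad
\Sigma_c=\gamma^\mu\gamma^\nu\mathbb D_{\mu\nu}(x,x),
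$$
where $\Pi$ acts on the external quark. We denote by $\Sigma_S$ and $W^S$ the result of replacing $G$ by $-GSG$ in $\Sigma_0$ and $W$. For threshold amplitudes,
$$
\Sigma=\Sigma_0+a\,(4\Sigma_0+\Sigma_S-2\Sigma_\Pi+\Sigma_c). \tag{6}
$$

This is a form of the Gordon identity. To derive it, shift $\Pi\to\Pi+b$, with $b$ the quantum gluon. Then
$$
\delta S=\mathcal D_0\not\!b+\not\!b\,\mathcal D_0+2\not\!b-(\Pi\cdot b+b\cdot\Pi)+(\not\!b\not\!b-b^2).
$$
The terms act as follows.

1. A factor $\mathcal D_0$ on an external leg is a field redefinition and drops out. A factor $\mathcal D_0$ next to $G$ cancels it, giving $2\Sigma_c$ from the two vertices.
2. The last bracket gives $-\Sigma_c$ and a contact term proportional to the unit Dirac matrix.
3. The term $2\not\!b$ gives $4\Sigma_0$.
4. The term $-(\Pi\cdot b+b\cdot\Pi)$ gives $-2\Sigma_\Pi$, up to terms containing the gauge-fixing function $[\Pi^\mu,b_\mu]$. In a background that solves the field equations, contraction with this function turns the other gluon into a gauge transformation, $\not\!b\to[\mathcal D_0,\theta]$. This again yields an external $\mathcal D_0$ or a scalar contact term.

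Scalar contact terms are scaleless or multiply $\bar uv=0$. This establishes Eq. (6) in $d$ dimensions.

### 3.2 Integrals

We use the measure $d^d\ell/(i\pi^{d/2})$ and factor out $\mu^{2\epsilon}e^{\epsilon\gamma_E}\Gamma(1+\epsilon)$. Let $x=\ell\cdot p$ and $y=\ell\cdot r$. For the components orthogonal to $p$ and $r$ we replace $\ell_\perp^\mu\ell_\perp^\nu\to z\,g_\perp^{\mu\nu}$, so that $\ell^2=x^2-y^2+(d-2)z$.

With $L=\ln2$ and $\lambda=2L-i\pi$, the bubbles are
$$
B_p=\tfrac1\epsilon+2,\qquad B_r=\tfrac1\epsilon+2-2L,\qquad B_s=\tfrac1\epsilon+2-\lambda .
$$
The first two have one massive line and external momentum $p$ or $r$. The third is massless, at $s=4$. The scalar triangles are
$$
\begin{aligned}
I_1&=-\int_{x_1+x_2<1}\frac{dx_1dx_2}{x_1^2-x_2^2+2x_2}=-\frac{\pi^2}8,\\
I_2&=-\frac1{2\epsilon}\int_0^1\frac{d\xi}{\xi^{1+\epsilon}}\{\xi^{-\epsilon}-(2-\xi)^{-\epsilon}\}=-\frac1{4\epsilon^2}+\frac L{2\epsilon}-\frac{L^2}2+\frac{\pi^2}{24},\\
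I_3&=\frac1{4\epsilon^2}-\frac\lambda{4\epsilon}+\frac{\lambda^2}8-\frac{\pi^2}{24}.
\end{aligned} \tag{7}
$$
Write $D_q=(\ell+q)^2-1$ and $N_q=(\ell+q)^2$, and let $\langle f\rangle_n$ be the integral of $f$ over the denominators of family $n$ in Table 1.

**Table 1.** Loop integrals. We use $\sigma=1-x-y-x^2+y^2$ and $\tau=1+x-y$.

| $n$ | denominators | integrals |
|---|---|---|
| 1 | $N_0D_pD_r$ | $\langle1\rangle=I_1$, $\langle x\rangle=1-L$, $\langle y\rangle=1+I_1$, $\langle x^2\rangle=\frac1{4\epsilon}$, $\langle y^2\rangle=1+I_1-\frac1{4\epsilon}$, $\langle z\rangle=\frac1{4\epsilon}+\frac34+\frac{I_1}2$ |
| 2 | $D_0N_{-p}N_{-r}$ | $\langle1\rangle=I_2$, $\langle x\rangle=\langle x^2\rangle=I_2-\frac{B_r}2$, $\langle y\rangle=-\frac{B_p}2$, $\langle y^2\rangle=0$, $\langle z\rangle=\frac{B_r+1}4$ |
| 3 | $N_pN_{-p}N_{-r}$ | $\langle1\rangle=I_3$, $\langle y\rangle=-I_3-\frac{B_s}2$, $\langle z\rangle=\frac{B_s+1}4$ |
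| 4 | $N_0D_pD_rD_{-p}$ | $\langle1\rangle=\frac1{4\epsilon}-\frac{1+L}2$, $\langle y\rangle=-\frac{I_1+L}2$, $\langle x^2\rangle=\frac{L-1}2$, $\langle y^2\rangle=-I_1-\frac{1+L}2$, $\langle z\rangle=-\frac L2$, $\langle yz\rangle=-\frac{I_1}4-\frac L2$ |
| 5 | $N_0D_pD_rN_{p+r}$ | $\langle1\rangle=I_1-I_2$, $\langle\sigma\rangle=I_1-I_2+L$, $\langle\tau\rangle=0$, $\langle z\rangle=\frac{I_1+L}2$ |
| 6 | $D_0N_pN_{-p}N_{-r}$ | $\langle1\rangle=\frac{I_2-I_3}2$, $\langle y\rangle=\frac{I_3}2-\frac\lambda4$, $\langle x^2\rangle=\frac12\langle x\rangle_2$, $\langle z\rangle=\frac{\lambda-2L}8$, $\langle yz\rangle=\frac{2-\lambda}{24}$ |
| 7 | $N_0D_pD_{-p}$ | $\langle1\rangle=1-\frac1{2\epsilon}$, $\langle x^2\rangle=\frac1{4\epsilon}+\frac14$, $\langle z\rangle=\frac1{4\epsilon}+\frac34$ |
| 8 | $D_0N_pN_{-p}$ | $\langle1\rangle=\frac\lambda2$, $\langle z\rangle=\frac1{4\epsilon}+\frac7{12}-\frac\lambda6$ |

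The entries follow by expressing $x$ and $y$ through the denominators and using
$$
D_p+D_{-p}=2N_0,\qquad N_0+N_{p+r}-D_p-D_r=2,\qquad N_p+N_{-p}-2D_0=4 .
$$
These relations reduce every box to triangles.

* Family 4 becomes family 1 with $N_0$ squared.
* For $f$ invariant under $(x,y)\to(-1-x,1-y)$, we have $\langle f\rangle_5=\langle f\rangle_1-\langle f(x-1,-y)\rangle_2$.
* For $f$ even in $x$, we have $\langle f\rangle_6=(\langle f\rangle_2-\langle f\rangle_3)/2$.

### 3.3 Diagrams

By Eq. (6), each diagram contributes its color factor times $\hat\alpha\{h+a(4h+h')\}$. Here $h$ is the SM value. The term $h'$ comes from $\Sigma_S$, $\Sigma_\Pi$, $\Sigma_c$ and the $a$ dependence of Eq. (3). Vertices with both external gluons at one point vanish in both configurations.

**Self-energy (SE).** Without background fields, $W_{\mu\nu}=g_{\mu\nu}(B+b\not\!q)$, with $b_p=\frac1{2\epsilon}+\frac32$ and $b_r=\frac1{2\epsilon}+\frac12$. Hence $\Sigma_0=dB-(d-2)b\not\!q$ and $\Sigma_\Pi=2(bq^2+B\not\!q)$.

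On shell, $\partial B/\partial q^2=-\frac1{2\epsilon}-1$ and $\partial b/\partial q^2=-\frac1{2\epsilon}-\frac32$. The derivative of $\Sigma_\Pi$ then vanishes, and wave-function renormalization multiplies each tree amplitude by
$$
1+\hat\alpha C_F(1+4a)h_Z,\qquad h_Z=-\tfrac3\epsilon-4 . \tag{8}
$$

After mass subtraction, $\Sigma_0(r)=\frac1\epsilon+2-8L-\frac1\epsilon R$, and the scalar part of $\Sigma_\Pi(r)$ is $-\frac4\epsilon-8$. An insertion $c_0+c_1R$ between the spinors (3) contributes $-c_0-2a(c_0-c_1)$. The gluon field inside $\Pi^\mu$ adds $4(B_r-b_r+B_p-b_p)$ to $h'$.

**Vertices ($V_q$, $V_g$).** Write $\bar u\Sigma_0=\bar uE_1(c_0+c_1R)$, similarly for $\Sigma_S$, and let $w=2\bar\psi\Sigma_\Pi\psi$. Including the mirror diagram,
$$
h=-2(c_0+c_1),\qquad h'=-4c_0-2(c_0^S+c_1^S)+4w .
$$
With the external gluon on the quark line,
$$
W=-g\,E_1\{u_0+I_1(R-P)+L\,PR\},\qquad u_0=I_1+L-\tfrac1{2\epsilon}-\tfrac12 .
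$$
Also $W^S=-2L\,g\,E_1PR$, up to finite terms with two Dirac matrices, which $\gamma^\mu\cdots\gamma_\mu$ removes. This gives
$$
c_0=2I_1+2L-\tfrac1\epsilon,\quad c_1=2L,\quad c_0^S=0,\quad c_1^S=4L,\quad w=2u_0-2I_1\mp2(I_1+L).
$$
The upper sign is for ${}^1S_0$ and the lower for $A$. That term comes from the field $e_2$ inside $\Pi^\nu$.

With the external gluon on the gluon line,
$$
W=2\langle z\rangle_2E_1\,g-2\langle\not\!\ell+1\rangle_2\,k_1\wedge e_1 .
$$
Then $c_0=-B_r-4I_2$, $c_1=4L$ and $w=-4\langle x+y+z\rangle_2$. In channel $A$ one adds $4L$ to $w$.

**Boxes.** Here $h=-2[\Sigma_0]$ and $h'=-2[\Sigma_S]+4[\Sigma_\Pi]-2[\Sigma_c]$. The subscripts $qq$, $qg$, $gg$ indicate the lines to which the external gluons attach. For ${}^1S_0$, $[\Sigma_c]=0$.

The $qq$ numerator is $(\not\!\ell+P+1)E_1(\not\!\ell+R+1)E_2(\not\!\ell-P+1)$. For ${}^1S_0$ its contributing part is $(Y_1R+Y_2PR)E_1E_2$. Replacing $E_1$ by $\not\!k_1E_1$ gives $Y_i^S$:
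$$
\begin{aligned}
Y_1&=x^2+y^2-2-2z+y\ell^2,&Y_2&=-2,\\
Y_1^S&=x^2-(2-y)^2-2z,&Y_2^S&=-2+(1-y)D_r .
\end{aligned}
$$
We have $[\Sigma_0]=\langle(4+2\epsilon)Y_2-(2+2\epsilon)Y_1\rangle_4$ and $[\Sigma_\Pi]=2\langle Y_1+Y_2\rangle_4$. The value of $[\Sigma_S]$ is twice that of $[\Sigma_0]$ with $Y\to Y^S$, since either vertex can be the dipole. Thus
$$
[\Sigma_0]=2-\tfrac1\epsilon,\qquad[\Sigma_S]=8-\tfrac4\epsilon+4I_1,\qquad[\Sigma_\Pi]=4-\tfrac2\epsilon+6L .
$$

In channel $A$ the numerator is $\tilde Y_1R+\tilde Y_2PR$, with
$$
\tilde Y_1=-Y_1-4z(1-y),\quad\tilde Y_2=2,\quad\tilde Y_1^S=-Y_1^S-4z,\quad\tilde Y_2^S=-Y_2^S+4z(1-y).
$$
Now $[\Sigma_0]=-\langle(2-2\epsilon)\tilde Y_1+2\epsilon\tilde Y_2\rangle_4$ and $[\Sigma_\Pi]=-2\langle\tilde Y_1+\tilde Y_2\rangle_4$, so
$$
[\Sigma_0]=2-\tfrac1\epsilon+4L+2I_1,\qquad[\Sigma_S]=8-\tfrac4\epsilon-4I_1,\qquad[\Sigma_\Pi]=4-\tfrac2\epsilon+6L+2I_1 .
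$$

The $qg$ box contributes only to the color singlet. It has
$$
\begin{aligned}
W&=-2\langle z\rangle_5\not\!k_1E_1E_2\,g+2E_1\langle\sigma-\not\!k_1\rangle_5\,k_2\wedge e_2,\\
W^S&=-4\langle z\rangle_5\not\!k_1E_1E_2\,g+2\langle\not\!k_1-\tau^2\not\!k_2\rangle_5E_1\,k_2\wedge e_2 .
\end{aligned}
$$
The $\tau^2$ term drops out, leaving
$$
[\Sigma_0]=4\langle1-z\rangle_5-4L,\qquad[\Sigma_S]=8\langle1-z\rangle_5,\qquad[\Sigma_\Pi]=4\langle1+z\rangle_5 .
$$

The $gg$ box for ${}^1S_0$ has
$$
W_{\mu\nu}=-4\langle z\rangle_6(E_1\,k_2\wedge e_2+E_2\,k_1\wedge e_1)_{\mu\nu}-8\langle\not\!\ell+1\rangle_6\,e_{1\mu}e_{2\nu}.
$$
This gives $[\Sigma_0]=\langle16z+8y\rangle_6$ and $[\Sigma_\Pi]=0$. In channel $A$,
$$
W_{\mu\nu}=-4\langle z(\not\!\ell+1)\rangle_6\,g_{\mu\nu}-8\langle z\rangle_6\not\!e\,(p\wedge e)_{\mu\nu}+4\langle\not\!\ell+1\rangle_6(k_{1\mu}k_{2\nu}-2e_\mu e_\nu).
$$
This gives $[\Sigma_0]=[\Sigma_\Pi]=4I_2-\frac23-\frac53\lambda$ and $[\Sigma_c]=8I_3$.

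**$s$-channel vertices ($S_0$, $S_q$, $S_g$).** We take polarization $r$ and normalize to the tree vertex $1+2a$. Then $h=-[\Sigma_0]$ and $h'=-[\Sigma_S]+2[\Sigma_\Pi]-[\Sigma_c]$. The field inside $\Pi^\mu$ gives $S_0$, with $h'=4(B_p-b_p)$.

On the quark line,
$$
W=-gR\,\langle2-x^2+(3-d)z-2P\rangle_7,\qquad W^S=-4g\langle1\rangle_7R(1-P).
$$
Hence $[\Sigma_0]=4-\frac3\epsilon$, $[\Sigma_S]=8-\frac4\epsilon$ and $[\Sigma_\Pi]=7-\frac5\epsilon$.

On the gluon line, $W=2\langle z\rangle_8R\,g-4\langle1\rangle_8\,p\wedge r$. Hence $[\Sigma_0]=-\frac1\epsilon-\frac43-\frac{10}3\lambda$, $[\Sigma_\Pi]=[\Sigma_0]-1$ and $[\Sigma_c]=-8B_s$.

**Light-quark box.** For $q\bar q\to t\bar t$, the propagator $\mathbb D$ also contains the light-quark line. Only the antisymmetric two-gluon color structure couples to ${}^3S_1$. Normalized to the tree amplitude,
$$
W_{\mu\nu}=-4\langle(\not\!\ell+1)\otimes\gamma_\nu(\not\!\ell-R)\gamma_\mu\rangle_6 .
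$$
Using $P=R$ on the incoming quark spinor, we find
$$
[\Sigma_0]=-8\langle1+x^2-y^2+3z\rangle_6,\quad[\Sigma_\Pi]=-8\langle1+y+x^2+z\rangle_6,\quad[\Sigma_c]=-8\langle1+y\rangle_3 .
$$
These combine as for the $s$-channel vertices.

**Table 2.** Values of the diagrams. We have $C_R=0$ for the singlet and $C_R=C_A$ for octets. A row marked $(A)$ replaces the preceding row in channel $A$.

| diagram | color | $h$ | $h'$ |
|---|---|---|---|
| SE | $C_F$ | $-\frac1\epsilon-2+8L$ | $-\frac8\epsilon-12+8L$ |
| $V_q$ | $C_F-\frac{C_A}2$ | $\frac2\epsilon-4I_1-8L$ | $-4-16(I_1+L)$ |
| $V_q\,(A)$ | same | same | $-4$ |
| $V_g$ | $\frac{C_A}2$ | $8I_2+\frac2\epsilon+4-12L$ | $\frac{16}\epsilon+28-16L$ |
| $V_g\,(A)$ | same | same | $\frac{16}\epsilon+28$ |
| box $qq$ | $C_F-\frac{C_R}2$ | $\frac2\epsilon-4$ | $24L-8I_1$ |
| box $qq\,(A)$ | same | $\frac2\epsilon-4-8L-4I_1$ | $24L+16I_1$ |
| box $qg$ | $\frac{C_R-C_A}2$ | $8I_2-4I_1+12L$ | $16(I_1+L)$ |
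| box $gg$ | $C_A-\frac{C_R}2$ | $8L-8I_3$ | $0$ |
| box $gg\,(A)$ | same | $-8I_2+\frac43+\frac{10}3\lambda$ | $16(I_2-I_3)-\frac83-\frac{20}3\lambda$ |
| $S_0$ | $C_F$ | $0$ | $\frac2\epsilon+2$ |
| $S_q$ | $C_F-\frac{C_A}2$ | $\frac3\epsilon-4$ | $6-\frac6\epsilon$ |
| $S_g$ | $\frac{C_A}2$ | $\frac1\epsilon+\frac43+\frac{10}3\lambda$ | $\frac6\epsilon+\frac{34}3-\frac{44}3\lambda$ |
| light box | $\frac{C_A}2$ | $8I_2+\lambda-2L$ | $-16I_2+6\lambda-4L$ |

**Closed loops.** Top loops on external gluons cancel against the decoupling of $\alpha_s$. The remaining loops attach through an $s$-channel gluon, so they do not contribute to ${}^1S_0$.

In channel $q$, light loops and corrections to the light-quark vertex multiply the whole tree amplitude. The top loop has a spectral density proportional to $\beta'(3-\beta'^2+6\kappa)$, with $\beta'$ the velocity in the loop. Its dispersion integral, subtracted at zero momentum, gives the relative correction
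$$
-\tfrac23\hat\alpha\int_0^1d\beta'\,(3-\beta'^2+6\kappa)=\hat\alpha\left(-\tfrac{16}9-4\kappa\right). \tag{9}
$$

In channel $A$, each loop has the effective action $ic\,{\rm Tr}\ln(\Pi^2-M^2+\mathcal S)$, with $\mathcal S$ the spin term. For the top quark $c=-\frac12$, and the dipole replaces $\mathcal S=S$ by $(1+2a)S$ to first order. Varying with respect to the $s$-channel field gives the contribution $\frac12\hat\alpha\,cT(1+2a)\mathcal J$, where
$$
\mathcal J=n(3A_0-6z_s-8z_\triangle)+\eta\,(8y_\triangle+4B_{(0)}-4B_{(4)})-8\eta I_\triangle . \tag{10}
$$
Here $T$ is the color index, $n$ is the number of field components, and $\eta=2$ for quarks and 4 for gluons. The quantities $I_\triangle,y_\triangle,z_\triangle$ are the integrals of $1,y,z$ over the triangle. Further, $A_0$ is the tadpole, $B_{(q^2)}$ is the bubble, and $z_s$ is the integral of $z$ over the bubble at $s=4$.

The last two terms of Eq. (10) contain two and three factors of $\mathcal S$. They cancel in the SM, because $y_\triangle=I_\triangle+(B_{(4)}-B_{(0)})/2$. With the dipole they acquire factors $1+4a$ and $1+6a$, and leave $-32aI_1$.

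For massless fields, $A_0=0$, $z_s=-\frac1{3\epsilon}-\frac89+\frac\lambda3$ and $z_\triangle=\langle z\rangle_3$, so the first bracket is $-\frac23$. For the top quark, $A_0=\frac1\epsilon+1$, $z_s=\frac1{6\epsilon}+\frac5{18}$ and $z_\triangle=\langle z\rangle_1$, so it is $\frac{\pi^2}2-\frac{14}3$. The weight $cnT$ is $C_A$ for gluons plus ghosts and $-1$ for each quark. The total is
$$
\hat\alpha\left\{(1+2a)g_0-\tfrac{\pi^2}2a\right\},\qquad g_0=\tfrac{7+n_l-C_A}3-\tfrac{\pi^2}4 . \tag{11}
$$

### 3.4 Hard amplitudes

We define $\delta_X$ and $h_A$ by
$$
M_X=M_X^{\rm SM}\{1+\rho_X\kappa(1+\hat\alpha\delta_X)\},\qquad M_A=\hat\alpha h_A+\kappa M_8^{\rm SM}(1+\hat\alpha\delta_A), \tag{12}
$$
with $\rho_q=1$ and $\rho_{1,8}=2$. Each channel receives the factor (8) and the following diagrams.

* Channels $1,8$ receive SE, the vertices $V$ and the three gluon-fusion boxes. Then $\delta_{1,8}=C_Fh_Z+\frac14\sum({\rm color})\,h'$.
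* Channel $q$ receives the $S$ diagrams, the light box and Eq. (9). Then $\delta_q=2C_Fh_Z+\frac12\sum({\rm color})(2h+h')-4$.
* Channel $A$ receives the gluon-fusion diagrams, minus the $S$ diagrams, plus Eq. (11). The coefficient of $a\hat\alpha$ is
$$
C_F\left(2\pi^2-40-\tfrac{10}\epsilon\right)+C_A\left\{8(I_2-I_3)+\tfrac2\epsilon+20-\pi^2-4L+4\lambda\right\}+2g_0-\tfrac{\pi^2}2 .
$$

The SM correction in channels $1,8$ is
$$
C_F\left(\tfrac{\pi^2}2-10\right)+C_A\left(2-\tfrac{\pi^2}2-8I_3\right)+C_R\left(4I_2+4I_3-\tfrac1\epsilon+2+\tfrac{\pi^2}4+2L\right). \tag{13}
$$

In every $\delta_X$ the integrals $I_2$ and $I_3$ cancel, and the only remaining pole is $-(5C_F-2C_A)/\epsilon$. The renormalization of $c_{tG}$ removes it. With $\ell_\mu=(5C_F-2C_A)\ln(\mu^2/m^2)$, we obtain
$$
\delta_{1,8}=C_F\left(\tfrac{3\pi^2}4-8+4L\right)+C_A(4-2L)-C_R\left(\tfrac{3\pi^2}8+L\right)-\ell_\mu, \tag{14}
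$$
$$
\delta_q=-8C_F+C_A(4-2L)-4-\ell_\mu, \tag{15}
$$
$$
\delta_A=C_F\left(\tfrac{\pi^2}2-10\right)+C_A\left(\tfrac{17}3-\tfrac{\pi^2}4-2i\pi\right)+\tfrac{7+n_l}3-\tfrac{\pi^2}2-\ell_\mu, \tag{16}
$$
$$
h_A=C_F(\pi^2-2-8L)+C_A\left(\tfrac53+2L-\tfrac{\pi^2}2\right)+\tfrac{7+n_l}3-\tfrac{\pi^2}4 . \tag{17}
$$

The calculation passes three independent checks.

1. After $\overline{\rm MS}$ subtraction, the real part of Eq. (13) at $\mu=m$ is
$$
C_F\left(\tfrac{\pi^2}2-10\right)+C_A\left(2+\tfrac{2\pi^2}3-4L^2\right)+C_R\left(2-\tfrac{\pi^2}4+2L\right).
$$
This is the known SM coefficient [12], as follows from Eqs. (A.2) and (B.6) of Ref. [6].
2. For three colors, $6h_A=28+2n_l-\frac52\pi^2-28L$. This is the SM amplitude of Ref. [9], given in Eq. (18) of Beenakker, Kleiss and Lustermans.
3. The infrared poles cancel in all four $\delta_X$. The common ultraviolet pole gives $\mu\,dc_{tG}/d\mu=\alpha_sc_{tG}/(3\pi)$, the known anomalous dimension [2].

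## 4. Soft-gluon and potential corrections

We use the following result of Ref. [6], including the annihilation term of its erratum [13]. Consider an S-wave channel with one-loop hard amplitude $1+\hat\alpha C_X$. Let $C_\Sigma$ be the sum of the incoming Casimirs, and let $D=C_R/2-C_F$. At $\mu=m$, the cross section divided by its Born value is
$$
\begin{aligned}
F_X&=1+\hat\alpha\,(U_X+u_X+2{\rm Re}\,C_X)+\hat\alpha^2\left(\Phi_X+2{\rm Re}\,C_X\,U_X+\Lambda_X\ln\beta+O(1)\right),\\
U_X&=-\frac{2\pi^2D}\beta+16C_\Sigma\ln^2\beta+\{16C_\Sigma(3L-2)-8C_R\}\ln\beta,\\
\Lambda_X&=16\pi^2D\{C_A-2D(1+v_{\rm spin})\}-8\pi^2D\,\nu .
\end{aligned} \tag{18}
$$
The constant $u_X$ and the function $\Phi_X(\beta)$ depend only on the color representations. They are the remaining terms in Eqs. (A.2) and (A.1) of Ref. [6]. The parameters $v_{\rm spin}$ and $\nu$ describe the contact potential $V=\pi\alpha_s(4Dv_{\rm spin}+\nu)/m^2$, with $\nu$ arising from annihilation.

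To apply Eq. (18), we must establish where the dipole enters below the scale $m$. It changes the Fermi, Darwin and spin-orbit coefficients of nonrelativistic QCD to $c_F=1+\kappa$ and $c_D=c_S=1+2\kappa$ [14]. It leaves the eikonal couplings and the kinetic terms unchanged.

The Fermi coupling of a gluon with energy $m\beta^2$ is suppressed by $\beta^2$ relative to the eikonal one. Even with a Coulomb exchange it contributes only at relative order $\alpha_s^2\beta$, up to logarithms. In the potential, the three coefficients first appear at order $1/m^2$. The spin-orbit and tensor terms have no S-wave expectation value. Thus only $C_X$ and the contact potential change in Eq. (18).

The S-wave projection of one-gluon exchange, and the square of the tree vertex $1+\kappa$, give
$$
v_{\rm spin}=-\frac{1+c_D}4-\frac{c_F^2}6\,\boldsymbol\sigma_1\!\cdot\!\boldsymbol\sigma_2
=\begin{cases}\kappa/2,&{}^1S_0,\\[2pt]-\frac23-\frac56\kappa,&{}^3S_1,\end{cases}
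\qquad \nu=1+2\kappa, \tag{19}
$$
to first order in $\kappa$. The annihilation term is present only for the ${}^3S_1$ octet.

The effect of $V$ can be seen directly. The Coulomb Green function at the origin is $\mathcal G=\frac{m^2}{4\pi}(i\beta+\alpha_sD\ln\beta+\dots)$. The shift $-V\mathcal G^2$ changes ${\rm Im}\,\mathcal G$ by the fraction $-\frac{\alpha_sDm^2}{2\pi}V\ln\beta$, in agreement with $\Lambda_X$.

Each amplitude carries half of this logarithm. The single-insertion amplitude therefore has, relative to the SM one, the extra term $\hat\alpha^2\omega_X\ln\beta$, where $\omega_X=(\partial\Lambda_X/\partial\kappa)/(2\rho_X)$. For three colors,
$$
\omega_q=-\frac{26\pi^2}{27},\qquad\omega_1=-\frac{64\pi^2}9,\qquad\omega_8=-\frac{\pi^2}9 . \tag{20}
$$
This term is a two-loop virtual effect and cannot be obtained from the soft anomalous dimensions. Channel $A$ has no SM tree amplitude, so only $\kappa=0$ is needed in its potential. There $\Lambda_A-\Lambda_8=-20\pi^2/27$.

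## 5. Results near threshold

Let $F_q$, $F_1$ and $F_8$ now denote the SM factors of Eq. (18). For the term of order $\kappa^k$, with $k=1,2$, define
$$
\begin{aligned}
F_X^{[k]}&=F_X+k\left\{\hat\alpha\,\delta_X+\hat\alpha^2(\delta_XU_X+\omega_X\ln\beta)\right\},\\
F_A&=F_8+2\hat\alpha\,{\rm Re}\,\delta_A\,(1+\hat\alpha U_8)-\tfrac{20\pi^2}{27}\hat\alpha^2\ln\beta .
\end{aligned} \tag{21}
$$
Inserting Eqs. (12) and (19) into Eq. (18) gives
$$
\sigma_{q\bar q}=\frac{\pi\alpha_s^2\beta}{9m^2}\left\{F_q+2\kappa F_q^{[1]}+\kappa^2F_q^{[2]}\right\}, \tag{22}
$$
$$
\begin{aligned}
\sigma_{gg}=\frac{\pi\alpha_s^2\beta}{192m^2}\Big\{&\,2F_1+5F_8+\kappa\left(8F_1^{[1]}+20F_8^{[1]}+18\hat\alpha h_A(1+\hat\alpha U_8)\right)\\
&+\kappa^2\left(8F_1^{[2]}+20F_8^{[2]}+9F_A\right)\Big\}.
\end{aligned} \tag{23}
$$
Relative to the Born terms, these expressions include the constant at NLO and every term singular as $\beta\to0$ at NNLO. They contain no undetermined coefficients.

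For $\mu=m$ and $n_l=5$,
$$
\delta_q=-6.826,\quad\delta_1=10.741,\quad\delta_8=-2.442,\quad{\rm Re}\,\delta_A=1.909,\quad h_A=-1.014 .
$$
Let $K_{ab,k}=1+\sum_n\hat\alpha^nK^{(n)}_{ab,k}$ be the coefficient of $\kappa^k$ divided by its Born value. At NLO,
$$
\begin{aligned}
K^{(1)}_{q\bar q,k}&=-\frac{3.290}\beta+42.667\ln^2\beta-20.610\ln\beta+14.531-6.826\,k,\\
K^{(1)}_{gg,k}&=\frac{5.170}\beta+96\ln^2\beta-9.516\ln\beta+25.855+0.673\,k\qquad(k=0,1),\\
K^{(1)}_{gg,2}&=\frac{3.112}\beta+96\ln^2\beta-11.184\ln\beta+29.939 .
\end{aligned}
$$

**Table 3.** Coefficients of the singular terms in $K^{(2)}_{ab,k}$. The rows with $k=0$ are the SM results of Ref. [6].

| $ab,k$ | $1/\beta^2$ | $\ln^2\!\beta/\beta$ | $\ln\beta/\beta$ | $1/\beta$ | $\ln^4\!\beta$ | $\ln^3\!\beta$ | $\ln^2\!\beta$ | $\ln\beta$ |
|---|---|---|---|---|---|---|---|---|
| $q\bar q,0$ | 3.61 | −140.37 | 32.11 | 3.95 | 910.2 | −1315.5 | 592.3 | 515.4 |
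| $q\bar q,1$ | 3.61 | −140.37 | 32.11 | 26.41 | 910.2 | −1315.5 | 301.1 | 646.6 |
| $q\bar q,2$ | 3.61 | −140.37 | 32.11 | 48.86 | 910.2 | −1315.5 | 9.8 | 777.7 |
| $gg,0$ | 68.55 | 496.30 | 321.14 | −8.62 | 4608 | −1894.9 | −912.3 | 2456.7 |
| $gg,1$ | 68.55 | 496.30 | 321.14 | 80.03 | 4608 | −1894.9 | −847.7 | 2498.5 |
| $gg,2$ | 52.75 | 298.76 | 221.25 | 111.98 | 4608 | −2055.0 | −487.4 | 2570.2 |

The results show where the similarity of $K$-factors found in Refs. [2,4] holds at threshold. For the linear $gg$ term, the NLO difference from the SM is
$$
\tfrac27\delta_1+\tfrac57\delta_8+\tfrac9{14}h_A=3.069-1.744-0.652=0.673 .
$$
For $\alpha_s=0.108$ this is 0.6% of the Born term. It is small because the three channels largely cancel. The singlet channel alone, which governs toponium production, has a shift of $+9.2\%$, and the $q\bar q$ channel has $-5.9\%$. For the quadratic $gg$ term, channel $A$ lowers the singlet fraction from $2/7$ to $8/37$, so even the leading Coulomb coefficients differ from the SM.

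The same quantities determine higher orders. The NNLL soft and Coulomb resummation of Ref. [7] requires, as process-dependent input, the one-loop hard functions and the non-Coulomb potential. For the SMEFT these are given by Eqs. (12)–(17) and (19).

At third order in that factorization formula, $\delta_X$ multiplies the second-order soft and Coulomb terms, and $\omega_X\ln\beta$ multiplies the one-loop double logarithm. The unknown two-loop hard constant multiplies $U_X$. Corrections to the potential, and terms of relative order $\beta^2$ combined with Coulomb exchange, contribute at most $\ln^2\beta$ and $\ln\beta/\beta$ [8]. The coefficients of $\hat\alpha^3$ therefore satisfy
$$
F_X^{[k](3)}-F_X^{(3)}=k\left\{\delta_XF_X^{(2)}+16C_\Sigma\,\omega_X\ln^3\beta\right\}+O\!\left(\ln^2\beta,\ \frac{\ln\beta}\beta\right), \tag{24}
$$
where $F_X^{(2)}$ is the NNLO coefficient in Eq. (18). The $h_A$ term in Eq. (23) is likewise multiplied by $\hat\alpha^2F_8^{(2)}$. To this accuracy, the linear SMEFT terms at N³LO obey
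$$
\begin{aligned}
K^{(3)}_{gg,1}-K^{(3)}_{gg,0}&=\frac{699.9}{\beta^2}+8510\,\frac{\ln^2\beta}\beta+3101\ln^4\beta+3352\ln^3\beta,\\
K^{(3)}_{q\bar q,1}-K^{(3)}_{q\bar q,0}&=-\frac{24.62}{\beta^2}+958.1\,\frac{\ln^2\beta}\beta-6213\ln^4\beta+8574\ln^3\beta .
\end{aligned}
$$
The SM third-order terms are given in Ref. [8].

## 6. Conclusions

We have obtained the one-loop threshold amplitudes for $t\bar t$ production with a chromomagnetic dipole insertion in closed form. Together with the dipole correction to the potential, they fix every singular NNLO term of the linear and quadratic SMEFT cross sections at threshold. This extends the aNNLO calculations of Refs. [4,5] by the complete potential-gluon contributions to these terms. It also provides the inputs for NNLL soft and Coulomb resummation and the leading N³LO differences from the SM.

The near equality of the SM and linear SMEFT $K$-factors in gluon fusion results, at threshold, from a cancellation among three spin and color channels. It does not hold channel by channel, so a SM $K$-factor is less accurate for observables that select a spin or color state near threshold.

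The NNLO constant and the terms suppressed by powers of $\beta$ are not determined here. We have not convolved the results with parton distributions or repeated the fit of $c_{tG}$. A hadronic prediction should match Eqs. (22) and (23) to the exact NLO result and to the soft-gluon terms of Refs. [4,5], which retain the full dependence on $\beta$.
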